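\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A stable counterexample to the topological signal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Zotto, Gadde and Putrov conjectured that the genuine multipartite entanglement of a gapped ground state computes the partition function of its topological field theory. We show that this is false in $3+1$ dimensions, and that it remains false for generic Hamiltonians. We construct an open set of gapped Hamiltonians in the trivial phase, and a triangulation of the four-sphere, for which the entanglement signal tends to $4$ where the conjecture predicts $1$. The limit is the same for all shapes of the regions with a given bound on their distortion. The excess comes from a two-dimensional irreducible representation of the replica symmetry, carried by the line along which three regions meet.
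\end{abstract}

\section{Introduction}

This paper disproves the topological signal conjecture of Del Zotto, Gadde and Putrov \cite{DGP}. We construct gapped lattice Hamiltonians in three space dimensions and give an asymptotic formula for a family of entanglement invariants of their ground states. The formula contains a non-local factor of $2$, although the Hamiltonians have no topological order. No sufficiently small local perturbation of the Hamiltonian changes this factor.

The conjecture addresses the problem of recovering a topological field theory from a single wavefunction. The topological entanglement entropy \cite{KP,LW} gives the partition function of the three-sphere, and a construction of Sheffer, Stern and Berg \cite{SSB} gives that of lens spaces. The conjecture extends these to all manifolds in all dimensions. It is proved in \cite{DGP} for the Levin-Wen models, and is refined and applied in \cite{DGP2,Iiz}.

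Let $\psi\in\cH_1\otimes\dots\otimes\cH_q$. For $\sigma\in S_n$, let $P(\sigma)$ be the operator on an $n$-th tensor power which moves the $r$-th factor to position $\sigma(r)$. A tuple $\alpha\in S_n^q$ defines the \emph{multi-invariant}
$$\cZ(\alpha;\psi)=\bigl\langle\psi^{\otimes n},\,P(\alpha_1)\otimes\dots\otimes P(\alpha_q)\,\psi^{\otimes n}\bigr\rangle .$$
It also defines a graph $\Gamma_\alpha$ with $n$ black and $n$ white vertices, in which an edge of colour $i$ joins the black vertex $r$ to the white vertex $\alpha_i(r)$. Put $d=q-1$, take a $d$-simplex for each vertex, and glue their $i$-th facets along the edges of colour $i$. If the result is a manifold $M$, then $\alpha$ is called a \emph{gem} of $M$ \cite{FGG}.

Entanglement among fewer than $q$ parties is removed by taking a ratio of multi-invariants \cite{Gad,DGP}. A \emph{scheme} is a real function $c$ on the maps $f\colon\{1,\dots,q\}\to\{1,\dots,q\}$ which sums to zero over the value $f(i)$, for each $i$ and each choice of the other values. The \emph{signal} of a gem $\Delta=(\tau_1,\dots,\tau_q)$ is
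$$\cS_c(\Delta;\psi)=\prod_f\cZ(\tau_{f(1)},\dots,\tau_{f(q)};\psi)^{c(f)} .$$
When $c$ is not integer-valued we use only the modulus of this expression. The \emph{standard scheme}, used in \cite{DGP} with $q=4$, consists of the coefficients of
$$(e_1-e_2)\otimes(e_2-e_1)\otimes(e_3-e_1)\otimes\dots\otimes(e_q-e_1).$$
The manifold $M$ enters through the bijective maps $f$. We call a scheme \emph{non-degenerate} if the sum of $c$ over the bijections is not zero. For the standard scheme this sum is $2$.

Now let $\psi$ be the ground state of a gapped local Hamiltonian in $d-1$ space dimensions. Divide space into $d+1$ regions of size $L$, arranged like the facets of a $d$-simplex under stereographic projection. The conjecture states that
\begin{equation}\label{conj}
\lim_{L\to\infty}\cS_c(\Delta;\psi)=\frac{|Z(M)|^2}{Z(S^d)^{\,n_{c,\Delta}}},
\end{equation}
where $Z$ is the partition function of the low-energy theory and $n_{c,\Delta}$ does not depend on the state. In the trivial phase, which contains the product states, the predicted limit is $1$.

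It is known that special states can deceive entanglement probes. An example of Bravyi, discussed in \cite{ZH}, has a spurious topological entanglement entropy, and there are others in \cite{WDC,KB,GL}. The simplest signals are combinations of R\'enyi entropies, so these examples already warn against reading (\ref{conj}) literally. They are fine-tuned, however, and are not expected to survive a generic perturbation. The real question is whether (\ref{conj}) holds generically, and the following results show that it does not.

Section \ref{secgraph} defines three permutations $\sigma_1,\sigma_2,\sigma_3\in S_{24}$. For a tuple $\alpha\in\{\sigma_1,\sigma_2,\sigma_3\}^5$, put $\nu(\alpha)=1$ if all three occur in $\alpha$, and $\nu(\alpha)=0$ otherwise. Section \ref{secpart} defines the $(L,K)$-regular partitions of $\Z^3$ into five regions. Here $L$ is the size of the regions and $K$ bounds the distortion of their shape. The system occupies any finite box containing the ball of radius $2KL$, and all estimates are uniform in the box.

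\begin{theorem}[Multi-invariant formula]\label{thmformula}
For every $K$ there is a translation-invariant commuting projector Hamiltonian $H_0$ on $\Z^3$, conjugate by a finite-depth circuit to a sum of on-site terms, with the following property. For every range $\rho$ there is $\lambda>0$ such that any Hamiltonian
$$H=H_0+\sum_xV_x,$$
with $V_x$ Hermitian, supported within distance $\rho$ of $x$, and of norm at most $\lambda$, has a unique gapped ground state $\psi$. For all large $L$, every $(L,K)$-regular partition and every $\alpha\in\{\sigma_1,\sigma_2,\sigma_3\}^5$,
\begin{equation}\label{formula}
\cZ(\alpha;\psi)=2^{\nu(\alpha)}\exp\Bigl(\sum_{i=1}^5F_i(\alpha)+O(e^{-\gamma L})\Bigr),
\end{equation}
where $\gamma>0$ and $F_i(\alpha)$ does not depend on $\alpha_i$.
\end{theorem}

The perturbation is not required to have any symmetry, and all of these Hamiltonians are in the trivial phase. The terms $F_i$ cancel in every signal, but the factor $2^{\nu(\alpha)}$ need not.

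\begin{theorem}[Failure of the conjecture]\label{thmsignal}
Let $\psi$ be as in theorem \ref{thmformula}. The tuple $\Delta=(\sigma_1,\sigma_2,\sigma_3,\sigma_3,\sigma_3)$ is a gem of $S^4$, and in the standard scheme
$$\cS_c(\Delta;\psi)=4+O(e^{-\gamma L}).$$
For every non-degenerate scheme there is a gem of $S^4$ for which $|\cS_c|$ converges to a limit other than $1$.
\end{theorem}

The effective layer decomposition conjecture of \cite{DGP2} refines (\ref{conj}). It asserts that a multi-invariant is asymptotically $Z(M)$ times factors which each involve a proper subset of the regions. It therefore fails as well.

The factor $2$ arises as follows. The three permutations commute with a group $G\cong S_3$, which is thus a symmetry of the multi-invariant of every state. The places where all three permutations meet form a closed line, and the multi-invariant contains the trace of a transfer matrix along it. We arrange that the dominant eigenspace of this matrix is the two-dimensional irreducible representation of $G$. A perturbation of the Hamiltonian acts identically on all the replicas, so it cannot split this eigenspace.

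Section \ref{secalg} shows how to prescribe the transfer matrix by means of a Fourier transform. Section \ref{secmodel} defines the Hamiltonian, and section \ref{secproof} contains the proofs of the theorems and some consequences. The generic form of the conjecture in $2+1$ dimensions is not decided here.

\section{Three-party invariants}\label{secalg}

Isomorphisms between the graphs $\Gamma_\alpha$ are required to preserve the colours of both edges and vertices. All Hilbert spaces are finite-dimensional.

\subsection{The graph}\label{secgraph}

To \emph{insert a pair} in an edge of colour $i$ of a three-coloured graph, divide the edge into three segments by two new vertices. The outer segments keep the colour $i$, and the middle one is replaced by two parallel edges of the other two colours.

Start with the hexagonal prism, which is bipartite. Give the six vertical edges colour $1$, and colour the edges of the hexagons alternately $2$ and $3$, in the same way at the top and the bottom. Insert two pairs in a row in each vertical edge. Then, in each of the six pairs nearer to the white end of its vertical edge, insert a further pair in the edge of colour $2$.

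The resulting connected graph $R$ has $48$ vertices. It defines the permutations $\sigma_1,\sigma_2,\sigma_3\in S_n$, with $n=24$. We number the vertices so that $\sigma_1$ is the identity. A perfect matching of $R$ also defines an element of $S_n$.

\begin{lemma}\label{lemgraph}
\begin{enumerate}
\item Every $\alpha\in\{\sigma_1,\sigma_2,\sigma_3\}^5$ with $\nu(\alpha)=1$ is a gem of $S^4$.
\item The automorphism group $G$ of $R$ is isomorphic to $S_3$. It is the subgroup of $S_n$ which commutes with $\sigma_1,\sigma_2,\sigma_3$.
\item The twelve graphs obtained from $R$ by permuting the edge colours, and possibly exchanging black and white, are pairwise non-isomorphic.
\item There is a perfect matching of $R$ whose six conjugates under $G$ are distinct elements of $S_n$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.}
The graph has $3$ cycles coloured $12$, $9$ cycles coloured $13$, and $14$ cycles coloured $23$. Of the last, two have length six, six have length four and six have length two. The surface defined by $R$ has Euler characteristic $26-72+48=2$, and so is a sphere.

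Repeating a colour replaces the space of a gem by its suspension. To see this, bisect each simplex at the midpoint of the edge joining the two vertices opposite the repeated facets. This exhibits it as the suspension of a simplex of one dimension less, compatibly with the gluings. Statement 1 follows.

A map of $R$ to itself which preserves the edge colours preserves the two hexagons. Each black vertex of a hexagon is joined by colour $1$ to a $23$-cycle of length two, and each white one to a $23$-cycle of length four. So the map cannot exchange black and white. It is determined by the image of one vertex, and there are six black vertices on the hexagons, so $|G|\le6$. The rotation of the prism through $120^\circ$, and the half-turns about axes through the centres of opposite squares, give a subgroup $S_3$. As $\sigma_1$ is the identity, an automorphism acts by the same permutation on black and white labels. This proves statement 2. Statement 3 follows too, since the numbers $3$, $9$, $14$ are distinct.

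For statement 4, use the edges of colour $3$ on one $23$-cycle of length four, and those of colour $2$ everywhere else. The conjugates are distinct because $G$ permutes the six cycles of length four freely. \hfill$\square$

\medskip
Put $D=n$, so that the operators $P(\sigma)$ on $(\C^D)^{\otimes n}$ are linearly independent. The group $G$ acts on operators by conjugation, and preserves the bilinear form
$$(X,Y)=D^{-n}\Tr(X^TY),$$
which is positive definite on real matrices. By statement 4, the real span of the $P(\mu)$, with $\mu$ a perfect matching, contains the regular representation of $G$. Let $V$ be a two-dimensional irreducible subrepresentation, with orthonormal basis $Q_1,Q_2$. Then
\begin{equation}\label{pairings}
(Q_j,Q_k)=\delta_{jk},\qquad (Q_j,P(\sigma_i))=0,\qquad D^{-n}\le(P(\sigma_i),P(\sigma_k))\le1 .
\end{equation}
The second equation holds because $P(\sigma_i)$ is invariant. The representation $V$ is absolutely irreducible, so every invariant complex-valued bilinear form on $V$ is a multiple of $(\ ,\ )$.

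\subsection{The Fourier transform}

For a linear map $W\colon\cK\to\cH_1\otimes\cH_2\otimes\cH_3$ and a triple $\alpha\in S_n^3$, define the operator
$$O_\alpha(W)=(W^*)^{\otimes n}\,\bigl(P(\alpha_1)\otimes P(\alpha_2)\otimes P(\alpha_3)\bigr)\,W^{\otimes n}$$
on $\cK^{\otimes n}$. When $\cK=\C$, the map is a vector $\phi$ and this is its multi-invariant, written $z_\alpha(\phi)$. Complex conjugation of $z_\alpha$ corresponds to exchanging black and white.

Tensor products and direct sums are taken party by party. Thus $W\oplus W'$ is the map $\xi\mapsto W\xi+W'\xi$ into $\bigotimes_i(\cH_i\oplus\cH_i')$. It is a multiple of an isometry if $W$ and $W'$ are. We have
$$O_\alpha(tW)=|t|^{2n}O_\alpha(W),\qquad O_\alpha(W\otimes\phi)=z_\alpha(\phi)\,O_\alpha(W),$$
and, if $\Gamma_\alpha$ is connected,
$$O_\alpha(W\oplus W')=O_\alpha(W)+O_\alpha(W').$$
The last equation holds because adjacent vertices of $\Gamma_\alpha$ must use the same summand.

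Let $\cR$ be the set of the six orderings of $(\sigma_1,\sigma_2,\sigma_3)$. Fix $\alpha\in\cR$ and perfect matchings $\mu_1,\dots,\mu_k$ of $\Gamma_\alpha$, where $k\ge0$, and put $\cK=(\C^D)^{\otimes k}$. For an edge $e$, let $\cK_e$ be the tensor product of those factors $j$ for which $e\in\mu_j$. Let $\cH_i$ be the direct sum of the $\cK_e$ over the edges of colour $i$.

If $e_1,e_2,e_3$ are the edges at a vertex $v$, then $\cK\cong\cK_{e_1}\otimes\cK_{e_2}\otimes\cK_{e_3}$. This gives an isometry $\iota_v\colon\cK\to\cH_1\otimes\cH_2\otimes\cH_3$. No two vertices have the same three edges, so the images are orthogonal. Hence
$$W_\theta=\sum_ve^{i\theta_v}\iota_v$$
is a multiple of an isometry for all real $\theta_v$.

\begin{lemma}[Fourier coefficient]\label{lemfourier}
For any $\beta\in S_n^3$, the coefficient of
$$\exp\Bigl(i\sum_{v\ \mathrm{black}}\theta_v-i\sum_{v\ \mathrm{white}}\theta_v\Bigr)$$
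in the trigonometric polynomial $O_\beta(W_\theta)$ is
$$\sum_{f}P(f^{-1}\mu_1f)\otimes\dots\otimes P(f^{-1}\mu_kf),$$
summed over the isomorphisms $f\colon\Gamma_\beta\to\Gamma_\alpha$.
\end{lemma}

\noindent{\it Proof.}
Expanding the $2n$ copies of $W_\theta$ gives a sum over all maps $f$ from the vertices of $\Gamma_\beta$ to those of $\Gamma_\alpha$. A black vertex $r$ contributes $e^{i\theta_{f(r)}}$ and a white vertex $s$ contributes $e^{-i\theta_{f(s)}}$. To obtain the stated character, every black vertex must have a black preimage and every white vertex a white one. So $f$ is a bijection which preserves black and white.

The term vanishes unless, for each edge $rs$ of colour $i$, the vertices $f(r)$ and $f(s)$ have the same edge of colour $i$. This says that $f$ is an isomorphism. In that case the $j$-th factor of $\cK$ is carried along the matching $f^{-1}(\mu_j)$, which gives the stated operator. \hfill$\square$

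\medskip
For $k=0$ this is the familiar argument that such invariants distinguish non-isomorphic coloured graphs.

\subsection{Prescribing the invariants}

\begin{lemma}\label{lemonto}
Every point of $\C^{\cR}$ equals $(z_\alpha(\phi))_{\alpha\in\cR}$ for some three-party vector $\phi$.
\end{lemma}

\noindent{\it Proof.}
The set $E$ of these points is a convex cone, closed under coordinatewise multiplication. By lemmas \ref{lemgraph} and \ref{lemfourier}, the twelve functions $z_\alpha$, $\overline{z_\alpha}$ are distinct. They are multiplicative and take the value $1$ on unit product vectors, so they are linearly independent by Dedekind's lemma. Thus $E$ lies in no real hyperplane and has an interior point. In particular it contains a point $z$ whose coordinates are non-real and have distinct moduli.

If $E\ne\C^{\cR}$, then $E$ lies in a half-space, and there are $a_\alpha\in\C$, not all zero, with
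$$\mathrm{Re}\sum_\alpha a_\alpha z_\alpha^m\ge0\qquad\text{for all }m\ge1.$$
Among the $\alpha$ with $a_\alpha\ne0$, take the one for which $|z_\alpha|$ is largest. Since $z_\alpha$ is not real, $\mathrm{Re}(a_\alpha z_\alpha^m)/|z_\alpha|^m$ is less than a fixed negative number for infinitely many $m$. The other terms are exponentially smaller, which is a contradiction. \hfill$\square$

\medskip
From now on $\cK=(\C^D)^{\otimes6}$, with the six factors divided into two groups of three. Define an operator on $\cK^{\otimes n}$ by
\begin{equation}\label{defT}
T=\sum_{a=1}^3\sum_{b=4}^6\sum_{j=1}^2Q_j^{(a)}Q_j^{(b)} .
\end{equation}
The superscript indicates the factor acted on, and each term acts as $1=P(\sigma_1)$ on the other four factors.

\begin{lemma}\label{lemW}
For every $\epsilon>0$ there is an isometry $W\colon\cK\to\cH_1\otimes\cH_2\otimes\cH_3$ such that, for $\alpha\in\{\sigma_1,\sigma_2,\sigma_3\}^3$,
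$$O_\alpha(W)=\begin{cases}b_\alpha\,T&\text{if }\alpha\in\cR,\\[2pt]
b_\alpha\bigl(P(\alpha_1)^{\otimes6}+\Theta_\alpha\bigr)&\text{otherwise,}\end{cases}$$
where $b_\alpha>0$ and $\|\Theta_\alpha\|\le\epsilon$.
\end{lemma}

\noindent{\it Proof.}
Fix $\alpha\in\cR$, and consider the operators $O_\alpha(W)$ with $W$ a multiple of an isometry. They are closed under addition, and by lemma \ref{lemonto} under multiplication by complex numbers. So they form a vector space, which contains the Fourier coefficients of $O_\alpha(W_\theta)$. By lemma \ref{lemfourier} it contains every $G$-invariant linear combination of the operators $P(\mu_1)\otimes\dots\otimes P(\mu_6)$. One of these is $T$, say $T=O_\alpha(W^\alpha)$.

Choose vectors $\phi^\alpha$ with $z_\beta(\phi^\alpha)=\delta_{\alpha\beta}$ for $\beta\in\cR$, and normalise $\bigoplus_\alpha W^\alpha\otimes\phi^\alpha$ to an isometry $W_1$. Then $O_\alpha(W_1)$ is a positive multiple of $T$ for all $\alpha\in\cR$.

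Next take the direct sum of two vectors on which the $z_\alpha$, $\alpha\in\cR$, are all $1$ and all $-1$ respectively. Normalising it gives a unit vector $\phi_0$ on which they all vanish. Let $W_0$ be the isometry which gives the whole of $\cK$ to the first party, and put
$$W=\bigl(\sqrt{1-t^2}\,W_0\otimes\phi_0\bigr)\oplus tW_1,\qquad 0<t<1 .$$
For $\alpha\in\cR$ we get $O_\alpha(W)=t^{2n}O_\alpha(W_1)$. For any other $\alpha$, the operator $O_\alpha(W)$ tends to $z_\alpha(\phi_0)P(\alpha_1)^{\otimes6}$ as $t\to0$. Such an $\alpha$ contains at most two different permutations. So $z_\alpha(\phi_0)$ is a product of traces of powers of a reduced density matrix, and is positive. It remains to take $t$ small. \hfill$\square$

\section{The lattice model}\label{secmodel}

Triangulate space by cutting each unit cube of $\Z^3$ into six tetrahedra around its diagonal in the direction $(1,1,1)$. The position of a simplex means its barycentre.

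\subsection{Regular partitions}\label{secpart}

Suppose that the sites are given three colours. A triangle is \emph{rainbow} if its vertices have different colours. Each tetrahedron has either two rainbow faces or none. If there are finitely many rainbow triangles they therefore form cycles, two triangles being consecutive when they lie in a common tetrahedron.

\begin{definition}\label{defregular}
Let $K\ge1$. A partition $\Z^3=A_1\cup\dots\cup A_5$ is $(L,K)$-regular if the following conditions hold.
\begin{enumerate}
\item The regions $A_1,\dots,A_4$ lie in the ball of radius $KL$, and any set which meets all five regions has diameter at least $L/K$.
\item Whenever the regions are coloured using all three colours, the rainbow triangles form a single cycle. Two of them at distance $r$ are at most $K(r+1)$ steps apart along this cycle.
\end{enumerate}
\end{definition}

If the facets of a $4$-simplex are coloured with three colours, the points common to the three colours form a triangle or a quadrilateral. So the conditions hold whenever the regions, regarded as unions of dual cells, form a bi-Lipschitz image of a fixed polyhedral simplex partition dilated by $L$.

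For an explicit example, let $A_5$ be the complement of $\{-L+1,\dots,L\}^3$, and divide this cube into the four sets
$$\{x\le0\},\quad\{x>0,\ y\le0\},\quad\{x,y>0,\ z\le0\},\quad\{x,y,z>0\}.$$
Thicken each site to a unit cube centred on it. The five regions then have the incidences of the facets of a $4$-simplex, and any three colours meet along one polygon. A lattice square contains a rainbow triangle exactly when this polygon crosses it, and then it contains just one. Any further cycle would have to encircle the diagonal of a single lattice cube. This is impossible, because every lattice cube has a face inside one region. Hence the partition is $(L,K)$-regular, with $K$ independent of $L$.

\subsection{The Hamiltonian}

For each tetrahedron and each pair of its faces take a \emph{bond} $\C^D\otimes\C^D$, and assign one half to each of the two faces. The vacuum state of a bond is $\Phi=D^{-1/2}\sum_ae_a\otimes e_a$. It satisfies
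\begin{equation}\label{bond}
\langle\Phi^{\otimes n},(X\otimes Y)\,\Phi^{\otimes n}\rangle=(X,Y).
\end{equation}
Each triangle receives three half-bonds from each side, which form a copy of $\cK$ with the grouping used in (\ref{defT}).

Let $W$ be given by lemma \ref{lemW}, for a value of $\epsilon$ to be fixed in terms of $K$. Enlarge the spaces $\cH_i$ so that their dimensions are divisible by $D^2$. Then $W$ extends to a unitary identification
$$\cK\otimes{\mathcal F}\cong\cH_1\otimes\cH_2\otimes\cH_3,\qquad \xi\otimes\omega\mapsto W\xi .$$
The space $\mathcal F$ is the \emph{ancilla} of the triangle, and the unit vector $\omega$ is its vacuum state. Place the three factors $\cH_i$ at the three vertices of the triangle, making all choices in a translation-invariant way. The Hilbert space of a site is the tensor product of the factors placed there.

Bonds and ancillas will be called \emph{units}. The units of a triangle are its ancilla and its six bonds. The total Hilbert space is also the tensor product of the units, and we define
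$$H_0=\sum_{\text{units }u}(1-\Pi_u),$$
where $\Pi_u$ projects onto the vacuum of $u$. The terms are local commuting projectors. They become on-site after conjugation by one gate for each triangle and one gate for each bond.

In a finite box we keep the units which lie in the box, and the terms $V_x$ which act on them. Triangles at the boundary then lack some of their units. This has no effect on what follows, since these triangles lie inside $A_5$, where the replica permutation acts on each tensor factor separately.

\subsection{The loop}\label{secloop}

Fix a regular partition and $\alpha\in\{\sigma_1,\sigma_2,\sigma_3\}^5$, and give the sites of $A_i$ the colour $\alpha_i$. A triangle $t$ then has a triple of colours $\alpha(t)$. The operator which defines $\cZ(\alpha;\cdot)$ is a tensor product of unitary operators $\cP_t$, one for each triangle. If the ancilla of $t$ is in its vacuum in all $2n$ copies of the state, then $\cP_t$ can be replaced by $O_{\alpha(t)}(W)$. Write $b_t$ and $\Theta_t$ for the corresponding quantities in lemma \ref{lemW}.

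Consider first the ground state of $H_0$, and omit all the terms $\Theta_t$. A rainbow triangle has two bonds leading to its neighbours in the cycle. Its other four bonds, the \emph{side bonds}, lead to triangles which are not rainbow. By (\ref{pairings}) and (\ref{bond}), any term of $T$ with a $Q_j$ on a side bond contributes zero. What remains is
\begin{equation}\label{reduced}
\sum_{j=1}^2Q_j\otimes Q_j\otimes1^{\otimes4},
\end{equation}
with the $Q_j$ on the two bonds of the cycle. The label $j$ is constant around the cycle, so the value obtained is $2^{\nu(\alpha)}\cZ_0(\alpha)$, where
$$\cZ_0(\alpha)=\prod_tb_t\prod_{\text{bonds }e}r_e .$$
Here $r_e=1$ for a bond of the cycle, and for any other bond $r_e$ is one of the numbers $(P(\sigma_i),P(\sigma_k))$. Each factor of $\cZ_0$ is positive and depends only on nearby colours. The next section shows that the terms $\Theta_t$ and the perturbation alter only the local factors, up to an exponentially small error.

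\section{Stability}\label{secproof}

\subsection{Cluster expansions}

A bond is located at its tetrahedron and an ancilla at its triangle. Two units are adjacent if their distance is at most $2$. For a finite set $X$ of units, let $\ell(X)$ be the least size of a connected set containing $X$. Thus $|X|\le\ell(X)$, the diameter of $X$ is at most $2\ell(X)$, and $\ell(X\cup Y)\le\ell(X)+\ell(Y)$ if $X$ meets $Y$.

We use two published results. The first is the theorem of Yarotsky \cite{Yar} on weak finite-range perturbations of a non-interacting gapped system, based on the method of Kirkwood and Thomas \cite{KT}. We apply it with the units grouped into the cells of $\Z^3$. It states that for any $\rho$ and any $A,\eta>0$ there is $\lambda>0$ with the following property. In every box, $H$ has a unique ground state with a uniform gap, and this state is proportional to
\begin{equation}\label{yar}
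\Psi=\sum_{\mathcal X}\ \bigotimes_{X\in\mathcal X}v_X\otimes(\text{vacuum elsewhere}),
\qquad\sup_u\sum_{X\ni u}\|v_X\|\,e^{A\ell(X)}\le\eta .
\end{equation}
The sum is over families $\mathcal X$ of disjoint non-empty sets of units, and $v_X$ is a vector in the Hilbert space of $X$. We put $v_X=0$ unless $X$ is a union of cells.

The second is the theorem of Koteck\'y and Preiss \cite{KoP}. Give each non-empty set $S$ of units a weight $w(S)\in\C$, and let $\Xi$ be the sum of $\prod w(S)$ over all families of disjoint sets. Suppose that
\begin{equation}\label{kpcond}
\sup_u\sum_{S\ni u}|w(S)|\,e^{2\ell(S)}\le1 .
\end{equation}
A cluster $C$ is a family of sets which is connected under intersection, and we put $\ell(C)=\sum_{S\in C}\ell(S)$. Then
\begin{equation}\label{kp}
\Xi=\exp\sum_C\varphi(C),\qquad\sup_u\sum_{C:\ u\in\bigcup C}|\varphi(C)|\,e^{\ell(C)}\le1,
\end{equation}
where $\varphi(C)$ depends only on $C$ and the weights of its members.

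The following standard estimate will be used to check (\ref{kpcond}).

\begin{lemma}\label{lemtree}
Consider finitely many objects $p$, each with a weight $a_p\ge0$ and a non-empty set of units $X_p$ as its support. Suppose that
$$\sup_u\sum_{p:\ u\in X_p}a_p\,e^{|X_p|}\le\eta\le1.$$
Then, for every $u$, the sum of $\prod a_p$ over all sets of objects whose supports are connected under intersection and cover $u$ is at most $\eta$.
\end{lemma}

\noindent{\it Proof.}
Use induction on the number of objects allowed in a set. Remove an object $p$ with $u\in X_p$. The rest fall into components with disjoint supports, each of which contains a unit of $X_p$. So the sum is at most $\sum_{p:\,u\in X_p}a_p(1+\eta)^{|X_p|}\le\eta$. \hfill$\square$

\subsection{Proof of Theorem \ref{thmformula}}

The normalisation of the ground state can be absorbed in $F_1$, so we work with $\Psi$.

\medskip\noindent{\it The expansion.}
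Insert (\ref{yar}) for each of the $2n$ copies of $\Psi$ in $\cZ(\alpha;\Psi)$. For every triangle whose ancilla lies in none of the chosen sets $X$, replace $\cP_t$ by $O_{\alpha(t)}(W)$. If such a triangle is not rainbow, expand this operator into the two terms of lemma \ref{lemW}, and call the triangle \emph{marked} when $\Theta_t$ is chosen.

A term of the expansion is specified by a set of \emph{pieces}, which are of two kinds.
\begin{itemize}
\item A set $X$ chosen in one of the $2n$ copies. Its support consists of $X$ and the bonds of all triangles whose ancillas lie in $X$.
\item A marked triangle. Its support consists of its seven units.
\end{itemize}
The only restrictions on the choice of pieces are between pieces whose supports intersect. Group the pieces into connected components under intersection of supports, and call these \emph{islands}. We use the same letter for an island and its support.

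An island $I$ \emph{touches} a rainbow triangle if it contains one of its units. Two triangles touched by $I$ are at distance at most $2\ell(I)+4$. By definition \ref{defregular} they are at most $7K\ell(I)$ steps apart along the cycle. Say that $I$ \emph{covers} all the rainbow triangles within $7K\ell(I)$ steps of one which it touches. If there are any, they form either an arc or the whole cycle. Let $\overline I$ consist of $I$ and the units of the triangles it covers. Then
\begin{equation}\label{shadow}
\ell(\overline I)\le C_1\ell(I),
\end{equation}
where $C_1$ depends only on $K$.

Group the islands into connected components under intersection of the sets $\overline I$, and call these \emph{polymers}. The support $S$ of a polymer is the union of its sets $\overline I$. Distinct islands are disjoint, so $\overline I$ can meet $\overline{I'}$ only in a unit of a covered triangle. In that case both islands cover triangles, and their arcs overlap or abut. Hence the triangles covered by a polymer, if there are any, form one arc or the whole cycle. They are exactly the rainbow triangles whose ancillas lie in $S$. The arcs of different polymers are separated by uncovered triangles, since consecutive triangles share a bond.

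\medskip\noindent{\it Factorisation.}
Let $t$ be an uncovered rainbow triangle. None of its units lies in an island. So its side bonds are in the vacuum, and the triangles at their other ends are unmarked and have vacuum ancillas. As in section \ref{secloop}, the operator $T$ at $t$ reduces to (\ref{reduced}). Every other triangle whose ancilla lies in no polymer carries $b_t$ times a tensor product of operators on its six half-bonds. The contraction therefore factorises over the polymers and the remaining bonds, apart from the sums over the labels $j$ in (\ref{reduced}).

For a set $S$, add the contractions of all polymers with support $S$. Divide by the factors $b_t$ and $r_e$ of $\cZ_0$ which belong to the ancillas and bonds in $S$. If $S$ covers no triangle, the result is a number, which we call $w(S)$. If $S$ covers the whole cycle, the result is again a number, which we call $2w(S)$.

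If $S$ covers a proper arc, the result is a bilinear form on $V$. Its arguments are the operators placed on the outer halves of the two end bonds. This form is $G$-invariant. Indeed, $G$ commutes with $\sigma_1,\sigma_2,\sigma_3$, and hence with all the operators $\cP_t$, $T$ and $\Theta_t$. Also, relabelling the copies of $\Psi$ by an element of $G$ permutes the polymers with support $S$, since all copies have the same vectors $v_X$. By Schur's lemma the matrix of the form is $w(S)\delta_{jk}$, for some number $w(S)$.

Unless one polymer covers the cycle, the sum over labels is thus the trace of a product of scalar $2\times2$ matrices. In all cases we obtain the exact identity
\begin{equation}\label{exact}
\cZ(\alpha;\Psi)=2^{\nu(\alpha)}\,\cZ_0(\alpha)\,\Xi(\alpha),
\end{equation}
where $\Xi(\alpha)$ is the sum of $\prod w(S)$ over families of disjoint sets. The construction of $w(S)$ follows the cycle for at most $7K\ell(S)$ steps from $S$. So $w(S)$ depends only on the colours of the sites within distance $C_2\ell(S)$ of $S$, where $C_2$ depends only on $K$.

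\medskip\noindent{\it Convergence.}
Let $b$ be the least of $1$ and the numbers $b_\alpha$ of lemma \ref{lemW}. Give a piece of the first kind the weight $b^{-|X|}\|v_X\|$, and a marked triangle the weight $\epsilon$. Let $a(I)$ be the product of these weights over an island. We bound each contraction by the product of the norms of its vectors and operators. The $\cP_t$ are unitary, and occur only at triangles whose ancillas lie in some $X$. Together with (\ref{pairings}) this gives
$$|w(S)|\le C_0^{|S|}\sum\ \prod_Ia(I),$$
summed over the polymers with support $S$. The constant $C_0\ge1$ depends only on $D^n$, $\|T\|$ and the $\|Q_j\|$. In particular it does not depend on $\epsilon$.

Put $B=3+\log C_0$. By lemma \ref{lemtree}, applied to the islands with supports $\overline I$, condition (\ref{kpcond}) follows from
\begin{equation}\label{need}
\sup_u\sum_{I:\ u\in\overline I}a(I)\,e^{B\ell(\overline I)}\le1 .
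\end{equation}
If $u\in\overline I$ and $\ell(I)=m$, then by (\ref{shadow}) the island contains one of the $O(m^3)$ units within distance $2C_1m$ of $u$. Hence (\ref{need}) follows from
\begin{equation}\label{need2}
\sup_u\sum_{I\ni u}a(I)\,e^{(BC_1+1)\ell(I)}\le\eta,
\end{equation}
for a sufficiently small $\eta$ depending only on $K$. Now apply lemma \ref{lemtree} to the pieces $p$, with their weights $a_p$ and supports $X_p$. It shows that (\ref{need2}) follows from
$$\sup_u\sum_{p:\ u\in X_p}a_p\,e^{(BC_1+2)\ell(X_p)}\le\eta .$$

A unit belongs to at most two triangles. So the marked triangles contribute at most $\eta/2$ to this sum if $\epsilon$ is small enough in terms of $K$. We fix such an $\epsilon$, which fixes $H_0$ and $b$. For a piece of the first kind we have $\ell(X_p)\le7\ell(X)$, and $u\in X_p$ only if $X$ contains $u$ or the ancilla of a triangle to which $u$ belongs. By (\ref{yar}) these pieces also contribute at most $\eta/2$, once $\lambda$ is small enough. This proves (\ref{kpcond}), for all $\alpha$ and all $(L,K)$-regular partitions.

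\medskip\noindent{\it Locality.}
Apply (\ref{kp}) to $\Xi(\alpha)$. The term $\varphi(C)$ depends only on the colours in the neighbourhood of radius $C_2\ell(C)$ of $\bigcup C$. If this neighbourhood misses some region, let $A_i$ be the first such region and include $\varphi(C)$ in $F_i$. For large $L$ the logarithms of all the factors of $\cZ_0$ can be assigned in the same way. Then $F_i$ does not depend on $\alpha_i$.

The neighbourhood of any remaining cluster meets all five regions. By definition \ref{defregular}, such a cluster has $\ell(C)\ge2\gamma L$ for a constant $\gamma>0$ depending on $K$. It also contains a unit within distance $KL+C_2\ell(C)$ of the origin. By (\ref{kp}) the total contribution of these clusters is at most a constant times
$$\sum_{m\ge2\gamma L}(L+m)^3e^{-m}=O(e^{-\gamma L}).$$
With (\ref{exact}), this gives (\ref{formula}). \hfill$\square$

\subsection{Proof of Theorem \ref{thmsignal}}

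Let $h\colon\{1,\dots,5\}\to\{1,2,3\}$ be surjective, with fibres $B_1,B_2,B_3$. By lemma \ref{lemgraph}, the tuple $\Delta_h=(\sigma_{h(1)},\dots,\sigma_{h(5)})$ is a gem of $S^4$. The terms $F_i$ cancel in its signal, by the definition of a scheme. So
$$\cS_c(\Delta_h;\psi)=2^{N}+O(e^{-\gamma L}),$$
where $N$ is the sum of $c(f)$ over the maps $f$ whose image meets all three fibres.

Let $u(B)$ be the sum of $c(f)$ over the maps with image contained in $B$. Thus $u$ vanishes on the empty set and on the full set. Expand $\prod_{i=1}^5\bigl(1-1_B(f(i))\bigr)$ and sum against $c$. Only the term containing all five factors survives, so $u(B^c)=-u(B)$. Inclusion and exclusion now gives
$$N=\sum_{a=1}^3\bigl(u(B_a)-u(B_a^c)\bigr)=2\bigl(u(B_1)+u(B_2)+u(B_3)\bigr).$$

For the standard scheme,
$$u(B)=-\bigl(1_B(1)-1_B(2)\bigr)^2\prod_{j=3}^5\bigl(1_B(j)-1_B(1)\bigr).$$
Its values on $\{1\}$, $\{2\}$ and $\{3,4,5\}$ are $1$, $0$ and $0$. So $N=2$ and the limit is $4$.

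Finally, suppose that a scheme has $N=0$ for every $h$. Then $u(B\cup B')=u(B)+u(B')$ for all disjoint $B$ and $B'$. The sum of $c$ over the bijections is $\sum_B(-1)^{5-|B|}u(B)$, which vanishes for an additive function $u$. So the scheme is degenerate. \hfill$\square$

\subsection{Consequences}

\subsubsection{Other phases}

Let $H'$ be any gapped Hamiltonian on $\Z^3$ for which the standard signal of $\Delta$ has a finite non-zero limit, as (\ref{conj}) requires of a unitary theory. Adding $j$ decoupled copies of $H_0$ does not change the phase. Signals are multiplicative, so the limit is multiplied by $4^j$. Thus the conjecture fails in every such phase, and it cannot be corrected by replacing its right-hand side with another finite non-zero invariant of the phase.

\subsubsection{R\'enyi entropies}

If $\alpha$ contains only two of the three permutations, then $\cZ(\alpha;\psi)$ is a product of traces of powers of one reduced density matrix. In this case $\nu(\alpha)=0$, and every signal formed from such terms has the expected limit $1$. The anomalous factor appears only where three different permutations meet.

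This also explains why the construction needs three space dimensions. Lemma \ref{lemonto} relies on three-party invariants which are not real. In two space dimensions only two regions meet along a line, and all two-party invariants are positive. The present method therefore gives no stable counterexample in $2+1$ dimensions.

\end{document}
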